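# Threshold for three-phase separation of polydisperse non-additive hard spheres in solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a monodisperse hard-sphere component $A$ mixed with a component $B$ that has any number of sub-components, with interactions truncated at the second virial coefficient. Numerical work has shown that a third phase can appear when two sub-components are made less compatible. We determine when this happens. For narrow size distributions, specified by explicit inequalities, three or more phases coexist at some concentration if and only if the virial matrix of the sub-components has a negative eigenvalue. For two sub-components the threshold non-additivity is $\Delta_c=2\sqrt{\sigma_a\sigma_b}/(\sigma_a+\sigma_b)-1$. It is negative, and it depends neither on $A$ nor on the mixing ratio. The lowest three-phase pressure diverges as $(\Delta-\Delta_c)^{-2}$, with a prefactor that we calculate. Near the threshold it is always the phase enriched in $B$ that splits. Wide distributions have a second route to a third phase. For strongly incompatible $A$ and $B$, this route opens when the ratio of the cross virial coefficients passes $3+2\sqrt2$.

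## I. Introduction

Polymers and colloids are rarely of a single size, and the fractions of one material need not be compatible with each other. A nominally binary mixture can then separate into more than two phases. The simplest description truncates the osmotic pressure at the second virial coefficient, as Edmond and Ogston [1] did for two polymers. In this model two components can demix when $B_{12}^2>B_{11}B_{22}$, and their spinodal and critical point are known in closed form [2].

Sturtewagen and van der Linden [3] applied the model to small spheres $A$ and larger spheres $B$ with two sub-components. They solved the coexistence equations numerically for several size distributions. They found a third phase only for positive non-additivity between the sub-components, and concluded that it forms out of the phase enriched in $B$. They later found three phases in ternary mixtures in which all three pairs demix [4].

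Bot and Venema [5] derived critical curves and necessary conditions for demixing in the ternary model. Bot, van der Linden and Venema [6] described the spinodal for any number of components. Graf and Machta [7] gave local conditions for higher-order critical points in a related mean-field model. To our knowledge, none of these works gives a necessary and sufficient condition for a third phase. The hard part is to exclude that phase at all concentrations, because $A$ induces attractions that might split a component $B$ that is miscible by itself.

Such splitting is known for wide distributions. Tompa [8] found three phases for two homologous polymers of very different length in a solvent, and Šolc [9] related them to a loss of stability of the critical point. We use the same connection. Sear and Frenkel [10] and Warren [11] studied colloids mixed with ideal polymers of several sizes, and Cuesta [12] found demixing in broadly polydisperse additive hard spheres.

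In this study we derive the exact threshold for the third phase. We define the model in section II A and reduce it to one variable in section II B. Section II C treats the critical points and section II D the phase boundary. Section III A gives the threshold and the onset pressure, section III B treats wide distributions, and section III C identifies the phase that splits. All results are analytical and concern the second virial model.

## II. Theory

### A. Osmotic virial coefficients

Let $x$ be the number density of $A$, and $\rho=(\rho_1,\dots,\rho_m)$ the densities of the sub-components of $B$. Spheres of diameters $\sigma_i,\sigma_j$ have

$$B_{ij}=\frac{2\pi}{3}\left[\frac{\sigma_i+\sigma_j}{2}(1+\Delta_{ij})\right]^3,\qquad \Delta_{ii}=0,\quad \Delta_{ij}>-1 .$$

As in [3], all sub-components have the same non-additivity $\Delta_{AB}$ with $A$. We write $\kappa=2B_{AA}$, $k_i=2B_{Ai}$, and $K_{ij}=2B_{ij}$ for the $m\times m$ matrix of the sub-components. In units of the thermal energy, the free energy density is

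$$f=x(\ln x-1)+\tfrac12\kappa x^2+x\,k\cdot\rho+f_B(\rho),\qquad f_B=\sum_i\rho_i(\ln\rho_i-1)+\tfrac12\rho^TK\rho. \tag{1}$$

We also use

$$C_{ij}=\frac{K_{ij}}{\sqrt{K_{ii}K_{jj}}},\qquad \gamma_i=\frac{k_i}{\sqrt{K_{ii}}},\qquad \Lambda_{ij}=\frac{K_{ij}}{k_ik_j}=\frac{C_{ij}}{\gamma_i\gamma_j},\qquad Z=3+2\sqrt2 .$$

Throughout we assume that $A$ can demix from each sub-component:

$$\gamma_i^2>\kappa\quad\text{for all } i. \tag{2}$$

This holds whenever $\Delta_{AB}\ge0$ and $\sigma_i\ne\sigma_A$, and for all mixtures in the figures of [3].

The *coexisting phases* at chemical potentials $(\mu_A,\mu)$ are the global minimizers of $f-\mu_Ax-\mu\cdot\rho$. Metastable states are thus not counted. All densities in a phase are positive, and the minimum equals $-\Pi$, where $\Pi$ is the osmotic pressure. Since $f$ grows faster than linearly, every parent mixture is a convex combination of coexisting phases.

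### B. Stability of a mixture

We call the sub-components *compatible* if $K$ is positive semidefinite, and assume this in sections II B and II C. Then $f_B$ is strictly convex. At fixed $x$ the minimization over $\rho$ has a unique analytic solution $\rho(x)$, given by $\ln\rho+K\rho=\mu-xk$. The phases are the global minimizers of

$$g(x)=f(x,\rho(x))-\mu_Ax-\mu\cdot\rho(x).$$

Let a prime denote $d/dx$, and define

$$\omega_i=k_i^2\rho_i,\qquad H=\Lambda+\mathrm{diag}(1/\omega_i),\qquad \xi=H^{-1}\mathbf 1,\qquad \theta_i=\xi_i/\omega_i,\qquad z_i=k_i\theta_i^2,$$

$$\chi=\sum_i\xi_i,\qquad c=\chi-\kappa,\qquad M=\sum_i\xi_iz_i,\qquad S^2=\xi^T\Lambda\xi .$$

These are functions of $\rho$ alone. The equation $H\xi=\mathbf 1$ and the Cauchy–Schwarz inequality give

$$\theta=\mathbf 1-\Lambda\xi,\qquad \chi=S^2+\sum_i\omega_i\theta_i^2,\qquad S^2\ge\gamma_i^2(1-\theta_i)^2. \tag{3}$$

Differentiating the equation for $\rho(x)$ gives $\rho_i'=-k_i\theta_i\rho_i$. It follows that $H'\xi=z$, $\xi'=-H^{-1}z$ and $\theta_i'=z_i+\xi_i'/\omega_i$. Hence

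$$g''=\frac1x-c,\qquad \chi'=-M,\qquad \chi''=3z^TH^{-1}z-2\sum_i\omega_iz_i^2. \tag{4}$$

Where $c>0$ we put $\psi=x-1/c$. The mixture is unstable ($g''<0$) exactly when $c>0$ and $\psi>0$. From (4),

$$\psi'=1-\frac{M}{c^2},\qquad \psi''=\frac{1}{c^2}\left(\chi''-\frac{2M^2}{c}\right). \tag{5}$$

### C. Critical points

The conditions $g''=g'''=0$ read $x=1/c$ and $M=c^2$. We therefore call every $\rho$ with $c>0$ and $M=c^2$ a *critical point*. We call it *regular* if $\chi''<2M^2/c$, that is, if $g''''>0$.

**Lemma 1.**

(a) If $c\le0$, then all $\theta_i>0$.

(b) At a critical point, $\max_ik_i\theta_i\ge4(S^2-\kappa)$.

(c) A critical point is regular if, for some $\beta>0$,

$$(z_i/\beta-3)^2<6-\tfrac32\theta_i\quad\text{for all } i. \tag{6}$$

In particular, it is regular if all $\theta_i\in(0,1)$ and $\max z_i<Z\min z_i$.

*Proof.* (a) If some $\theta_i\le0$, then (2) and (3) give $\chi\ge S^2\ge\gamma_i^2>\kappa$.

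(b) Let $Q=\sum_i\omega_i\theta_i^2>0$. Then $M\le Q\max_ik_i\theta_i$, while $c^2=(Q+S^2-\kappa)^2\ge4Q(S^2-\kappa)$.

(c) For any vector $w$,

$$z^TH^{-1}z\le w^T\Lambda w+\sum_i\omega_i(z-\Lambda w)_i^2 .$$

To see this, write the left side as $\max_e(2e\cdot z-e^THe)$, split $z=\Lambda w+(z-\Lambda w)$, and maximize the two parts separately. We take $w=\beta\xi$, so that $\Lambda w=\beta(\mathbf 1-\theta)$. Equation (4) then gives

$$\chi''\le\sum_i\omega_i\left[z_i^2-6\beta(1-\theta_i)z_i+3\beta^2(1-\theta_i)\right].$$

Since $0<c<\chi$,

$$\frac{2M^2}{c}\ge\frac{2M^2}{\chi}\ge6\beta M-\tfrac92\beta^2\chi=\sum_i\omega_i\theta_i\left(6\beta z_i-\tfrac92\beta^2\right).$$

Subtraction yields

$$\chi''-\frac{2M^2}{c}\le\sum_i\omega_i\left[(z_i-3\beta)^2-\left(6-\tfrac32\theta_i\right)\beta^2\right], \tag{7}$$

which is negative under (6). For $\theta_i<1$ it suffices to place all $z_i/\beta$ between $3-3/\sqrt2$ and $3+3/\sqrt2$. The ratio of these two numbers is $Z$. ∎

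The last step is a form of the Kantorovich inequality. We now give two conditions on the virial coefficients under which every critical point is regular.

**Condition N (any $m$).** Take bounds $k_-\le k_i\le k_+$, $\gamma_-\le\gamma_i\le\gamma_+$, $K_{ii}\le K_+$ and $C_{ij}\ge C_->0$. Set

$$R=\frac{\gamma_+}{C_-\gamma_-},\qquad \varepsilon=\sqrt{\frac{k_+}{Zk_-}},\qquad \tau=\frac{R-1}{R-\varepsilon}.$$

We require $\varepsilon<1$ and

$$k_+\left(1-\frac1R\right)+\frac{K_+(1-C_-^2)}{16}<4(\gamma_-^2-\kappa),\qquad k_+\tau<4\left[(1-\varepsilon\tau)^2\gamma_-^2-\kappa\right]. \tag{8}$$

**Lemma 2.** Under condition N every critical point is regular.

*Proof.* Suppose that some $\theta_i\le0$ at a critical point. Let $j$ maximize $k_j\theta_j$. The numbers $p_l=\gamma_l(1-\theta_l)$ are the components of $\xi$ along the unit vectors $\gamma_le_l$ in the semi-inner product defined by $\Lambda$. These unit vectors have inner products $C_{ij}\le1$, the norm of $\xi$ is $S$, and $p_i\ge\gamma_-$. Therefore

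$$p_j\ge C_-\gamma_--\sqrt{1-C_-^2}\sqrt{S^2-\gamma_-^2}.$$

Using $uv\le u^2/16+4v^2$, we obtain

$$k_j\theta_j=k_j-\sqrt{K_{jj}}\,p_j\le k_+\left(1-\frac1R\right)+\frac{K_+(1-C_-^2)}{16}+4(S^2-\gamma_-^2)<4(S^2-\kappa).$$

This contradicts Lemma 1(b). So all $\theta_i$ and $\xi_i$ are positive, and $\theta_i<1$ by (3).

Now let $\theta_i$ be the smallest and $\theta_j$ the largest entry, and suppose that $\theta_i\le\varepsilon\theta_j$. Since $\Lambda_{il}\le R\Lambda_{jl}$ for all $l$, we have $1-\varepsilon\theta_j\le1-\theta_i\le R(1-\theta_j)$. This gives $\theta_j\le\tau$, and then $S^2\ge\gamma_-^2(1-\varepsilon\tau)^2$ by (3). The second inequality in (8) now contradicts Lemma 1(b). Thus $\theta_i>\varepsilon\theta_j$, so $\max z_l<Z\min z_l$, and Lemma 1(c) applies. ∎

**Condition P ($m=2$).** For an ordering $(i,j)$ of the two sub-components, put

$$\lambda=\frac{\Lambda_{ij}}{\Lambda_{ii}},\qquad \nu=\frac{\Lambda_{jj}}{\Lambda_{ii}},\qquad W=\frac{k_j}{\gamma_i^2},\qquad \hat\kappa=\frac{\kappa}{\gamma_i^2}.$$

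For both orderings we require

$$\frac{k_j}{k_i}\le1.6,\qquad \lambda\ge0.595,\qquad \nu\ge0.81^2,\qquad \hat\kappa<\tfrac34,\qquad W\le11\left(1-\tfrac43\hat\kappa\right)^2. \tag{9}$$

**Lemma 3.** Under condition P every critical point is regular.

*Proof.* Compatibility means $\lambda^2\le\nu$. Write $(X_i,X_j)=\Lambda_{ii}(\xi_i,\xi_j)$.

*Both $\theta$ are positive.* Suppose that $\theta_i\le0$. Then $M>0$ forces $\theta_j>0$. Also $X_i\le0$ and $X_i+\lambda X_j\ge1$, so $X_j\ge1/\lambda$. It follows that

$$1-\theta_j=\lambda(X_i+\lambda X_j)+(\nu-\lambda^2)X_j\ge\nu/\lambda\ge0.81 .$$

Lemma 1(b) and (3) give $0.19\,W\ge4(1-\hat\kappa)$, which contradicts (9).

*The ratio of the $z$ is below 8.* Suppose that $z_i\le z_j/8$. Then $\theta_i\le0.45\,\theta_j$. Put $X=X_i+X_j$ and $p=X_j/X$. We have $\theta_i=1-XU$ and $\theta_j=1-XV$, where

$$U=1-p+\lambda p,\qquad V=\lambda(1-p)+\nu p .$$

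With $D=U-V$ and $E=U-0.45V$, the inequality $\theta_i\le0.45\,\theta_j$ gives

$$E>0,\qquad X\ge0.55/E,\qquad 0<\theta_j\le D/E .$$

Since $D>0$ and $\lambda^2\le\nu$, we must have $\lambda<1$. Hence $E\le1-0.45\lambda$ and $X>3/4$. The equation $M=c^2$ implies

$$X(1-\hat\kappa/X)^2\le W\theta_j^2(1+7p)/8 .$$

Inserting the bounds on $X$, $\theta_j$ and $W$ gives

$$F:=D^2(1+7p)-0.4E\ge0. \tag{10}$$

Lowering $\nu$ increases $D^2/E$, because $D\le E$. It therefore suffices to refute (10) for $\nu=\max(\lambda^2,0.81^2)$.

For $0.81\le\lambda<1$ and $\nu=\lambda^2$, we have $D=(1-\lambda)U$, $E=(1-0.45\lambda)U$ and $(1+7p)U\le8\lambda$. The quantity $8\lambda(1-\lambda)^2/(1-0.45\lambda)$ decreases on this range and is below $0.37$ at $\lambda=0.81$. So $F<0$.

For $0.595\le\lambda\le0.81$ and $\nu=0.81^2$, $F$ is convex in $\lambda$. Only the endpoint $\lambda=0.595$ remains to be checked. There $D=0.405-0.4661p$ and $E=0.73225-0.432495p$. With $s=p-\tfrac14$ and coefficients rounded to four decimals,

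$$F=-0.0208+0.0160\,s-s^2(1.2850-1.5207\,s).$$

As $|s|\le\tfrac34$, this is below $-0.008$. Thus (10) is false.

*Regularity.* Order the sub-components so that $z_i\le z_j<8z_i$. If $z_j<Zz_i$, Lemma 1(c) applies. Otherwise $\theta_i\le0.53\,\theta_j$. Since $V\ge0.595\,U$, we also have $1-\theta_j\ge0.595(1-\theta_i)$. These two bounds give $\theta_j<0.6$ and $\theta_i<1/3$. Choose $\beta=z_i/0.655$. The left side of (6) is then below $5.5$ for $i$ and below $5.1$ for $j$, so (6) holds. ∎

### D. Phase boundary

**Lemma 4.** If the sub-components are compatible and every critical point is regular, then at most two phases coexist.

*Proof.* Fix the chemical potentials. Wherever $c\le0$, Lemma 1(a) gives $c'=-M<0$. Hence $\{x:c>0\}$ is an interval. By (5), every stationary point of $\psi$ on this interval is a strict local maximum, so there is at most one. The unstable set $\{g''<0\}$ is therefore an interval.

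If $x_1<x_2<x_3$ were global minimizers of $g$, then $g''$ would be negative somewhere in $(x_1,x_2)$ and somewhere in $(x_2,x_3)$. This is impossible, since $g''(x_2)\ge0$. ∎

The next lemma does not require compatibility. Let $n=(x,\rho)$, and let $\mathbf K$ be the matrix $2B_{\alpha\alpha'}$ of all species. Put $d_\alpha=\sqrt{\mathbf K_{\alpha\alpha}}$ and $L=\sqrt{2\Pi}$.

**Lemma 5.** There are $h>0$ and $\Pi_0$ such that every phase with $\Pi\ge\Pi_0$ is of one of two kinds:

- *$A$-rich*, with $x\ge hL$ and all $\rho_i\le e^{-hL}$;
- *$A$-poor*, with $x\le e^{-hL}$.

At most one of the coexisting phases is $A$-rich. The constants are uniform on compact sets of positive coefficients that satisfy (2).

*Proof.* Comparison with pure species $\alpha$ at density $L/d_\alpha$ gives $\mu_\alpha\le d_\alpha L+\ln(L/d_\alpha)$. A phase satisfies $\ln n_\alpha=\mu_\alpha-(\mathbf Kn)_\alpha$. With $y=n/L$, we therefore have

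$$n_\alpha\le\frac{L}{d_\alpha}\exp\{-L[(\mathbf Ky)_\alpha-d_\alpha]\}. \tag{11}$$

Take any sequence of phases with $L\to\infty$. Since $\Pi=\sum_\alpha n_\alpha+\frac12n^T\mathbf Kn$, we can pass to a subsequence on which the coefficients and $y$ converge, and the limit has $y^T\mathbf Ky=1$. By (11), $(\mathbf Ky)_\alpha\le d_\alpha$ whenever $y_\alpha>0$. Hence $\sum_\alpha d_\alpha y_\alpha\ge1$.

If the limit contains some $B$, then (2) gives $(\mathbf Ky)_A>d_A\sum_\alpha d_\alpha y_\alpha\ge d_A$. By (11), $x$ is exponentially small. Otherwise $y_A=1/d_A$ and $(\mathbf Ky)_i=k_i/d_A>d_i$, so all $\rho_i$ are exponentially small. The sequence was arbitrary, so the two alternatives hold with uniform constants.

Finally, for large $L$ the Hessian $\mathbf K+\mathrm{diag}(1/n_\alpha)$ is positive definite on the convex set where all $\rho_i\le e^{-hL}$. That set contains at most one phase. ∎

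## III. Results and discussion

### A. Non-additive interaction within the polydisperse component

**Theorem 1.**

(a) Suppose that $K$ has a negative eigenvalue. Then every parent composition containing all species separates into at least three phases at all sufficiently high concentrations. Exactly one of these phases is $A$-rich. If $C_{ij}>1$ for all $i\ne j$, there are exactly $m+1$ phases, one for each species.

(b) Suppose that $K$ has no negative eigenvalue and that condition N or P holds. Then at most two phases coexist, at every composition and concentration.

*Proof.* Part (b) follows from Lemmas 2–4.

For (a), note that $\Pi$ tends to infinity with the parent concentration, so Lemma 5 applies. An $A$-rich phase is needed to hold $A$, and an $A$-poor phase is needed to hold $B$. If there were only one $A$-poor phase, each of its densities $\rho_i$ would be at least the parent value minus $e^{-hL}$, and would tend to infinity. Then $K+\mathrm{diag}(1/\rho_i)$ would acquire a negative eigenvalue, which is impossible at a minimizer.

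If all $C_{ij}>1$, Lemma 5 applies with any species in the role of $A$. Each species then has exactly one phase rich in it. Every phase has some density of order $L$, so there are no other phases. ∎

For two sub-components $a,b$, write $\Delta=\Delta_{ab}$. Then

$$C_{ab}=\left(\frac{1+\Delta}{1+\Delta_c}\right)^3,\qquad \Delta_c=\frac{2\sqrt{\sigma_a\sigma_b}}{\sigma_a+\sigma_b}-1, \tag{12}$$

and $K$ has a negative eigenvalue exactly when $\Delta>\Delta_c$.

**Corollary.** Take $\sigma_A=1$ and consider the following mixtures.

1. $m=2$, $\ 8.56\le\sigma_a<\sigma_b\le\sigma_a+1.6$, $\ \Delta_{AB}\ge0$, $\ \Delta\ge-0.1$.
2. $m=2$, $\ \sigma_a=2.88$, $\ \sigma_b=3.12$, $\ \Delta_{AB}=0.075$, $\ \Delta\ge-0.1$.
3. Any $m$, $\ 9.6\le\sigma_i\le10.4$, $\ \Delta_{AB}=0$, $\ \Delta_{ij}\ge-0.05$.

In each case, three or more phases can coexist if and only if $K$ has a negative eigenvalue. In cases 1 and 2 this means $\Delta>\Delta_c$.

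*Proof.* For the ordering $(i,j)=(a,b)$,

$$\frac{k_b}{k_a}=\left[\frac{1+\sigma_b}{1+\sigma_a}\right]^3,\qquad \lambda=\left[\frac{(1+\Delta)(\sigma_a+\sigma_b)(1+\sigma_a)}{2\sigma_a(1+\sigma_b)}\right]^3,\qquad \nu=\left[\frac{\sigma_b(1+\sigma_a)^2}{\sigma_a(1+\sigma_b)^2}\right]^3,$$

$$W=8\left[\frac{\sigma_a(1+\sigma_b)}{(1+\Delta_{AB})(1+\sigma_a)^2}\right]^3,\qquad \hat\kappa=\left[\frac{4\sigma_a}{(1+\Delta_{AB})^2(1+\sigma_a)^2}\right]^3 .$$

In case 1, each expression is least favorable at $\sigma_b-\sigma_a=1.6$, $\sigma_a=8.56$, $\Delta_{AB}=0$ and $\Delta=-0.1$. This gives the following bounds, which satisfy (9).

| Case | $k_b/k_a\le$ | $\lambda\ge$ | $\nu\ge$ | $\hat\kappa\le$ | $W\le$ | $11(1-\frac43\hat\kappa)^2\ge$ |
|---|---|---|---|---|---|---|
| 1 | 1.591 | 0.599 | 0.660 | 0.053 | 9.14 | 9.49 |
| 2 | 1.198 | 0.688 | 0.886 | 0.291 | 3.16 | 4.11 |

For the opposite ordering, $k_a/k_b<1$, $\nu>1$ and $\lambda=C_{ab}\sqrt\nu\ge0.729$, while $W$ and $\hat\kappa$ are smaller. So condition P holds.

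In case 3 we take the bounds at the ends of the size interval, with $C_-=0.95^3$. In units of $\gamma_-^2$ we have $k_+\le7.393$, $K_+\le44.91$ and $\kappa\le0.040$. Also $R\le1.287$ and $\varepsilon\le0.462$. In the two inequalities (8), the left sides are below $2.40$ and $2.58$, and the right sides are at least $3.84$ and $2.65$. So condition N holds. ∎

Cases 1 and 2 cover every size distribution for which $\Delta$ is varied in the figures of [3], skewed or not, except the widest one. That mixture has a polydispersity of 12%, with $\sigma_a=8.8$ and $\sigma_b=11.2$. Theorem 1(a) applies to it, but our conditions do not decide its behavior for $\Delta\le\Delta_c$.

The threshold is negative. For equal amounts of the two sub-components and a polydispersity of 4%, it is $\Delta_c\approx-8.0\times10^{-4}$. The additive mixtures of [3] therefore also have a three-phase region. The next result shows where that region begins.

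**Theorem 2.** Let $m=2$, fix the diameters and $\Delta_{AB}$, and suppose that condition N or P holds at $\Delta=\Delta_c$. Let $\Pi_3$ be the infimum of the pressures at which three or more phases coexist. As $\Delta\downarrow\Delta_c$,

$$\Pi_3\sim\frac{J^2}{2(C_{ab}^2-1)^2}\sim\frac{J^2(1+\Delta_c)^2}{72(\Delta-\Delta_c)^2},\qquad J=\left(K_{aa}^{-1/4}+K_{bb}^{-1/4}\right)^2. \tag{13}$$

For $\Delta$ close enough to $\Delta_c$, every such state has at most one $A$-rich phase, and all its other phases are $A$-poor.

*Proof. The onset pressure diverges.* Fix $\Pi_1$, and consider coexisting phases with $\Pi\le\Pi_1$. Let $x_1$ be their smallest density of $A$. Define

$$P(x)=\max_\rho\,[(\mu-xk)\cdot\rho-f_B(\rho)].$$

This function decreases with $x$ and equals $\sum_i\rho_i+\frac12\rho^TK\rho$ at any maximizer. In particular $P(x_1)\le\Pi_1$. For $x\ge x_1$, all maximizers thus lie in the compact convex set $\mathcal K=\{\rho\ge0:\sum_i\rho_i\le\Pi_1\}$. For $\Delta$ near $\Delta_c$, $f_B$ has a positive definite Hessian on $\mathcal K$, so the reduction to $g(x)$ and equations (4) and (5) remain valid.

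At $\Delta_c$, two strict inequalities hold on compact subsets of $\mathcal K$:

- $\theta>0$ where $c\le0$;
- $\chi''<2M^2/c$ where $c\ge0$ and $M=c^2$.

The second subset avoids $c=0$, by the first inequality. Both inequalities also hold on the boundary of $\mathcal K$. For the second one, when a sub-component is absent, take $\beta=z_i/3$ in the single remaining term of (7). All these quantities are continuous on $\mathcal K$, because $\theta=[I+\Lambda\,\mathrm{diag}(\omega)]^{-1}\mathbf 1$. So the inequalities persist for $\Delta$ near $\Delta_c$.

The proof of Lemma 4, applied on $x\ge x_1$, now excludes three phases. Hence $\Pi_3\to\infty$. Lemma 5 then gives the last claim of the theorem.

*Lower bound.* A three-phase state contains two $A$-poor phases $n$ and $\tilde n$. Equality of their chemical potentials gives

$$[\mathbf K+\mathrm{diag}(1/\ell_\alpha)](n-\tilde n)=0,$$

where $\ell_\alpha$ is the logarithmic mean of $n_\alpha$ and $\tilde n_\alpha$. The arithmetic means $\bar n_\alpha$ are at least as large, so $\mathbf K+\mathrm{diag}(1/\bar n_\alpha)$ is not positive definite.

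Eliminating $A$ subtracts at most $e^{-hL}kk^T$ from the $B$ block. Since $kk^T\le(\sum_ik_i^2\bar\rho_i)\,\mathrm{diag}(1/\bar\rho_i)$ and $\bar\rho_i=O(L)$, we obtain

$$\left(1+\frac{1-o(1)}{K_{aa}\bar\rho_a}\right)\left(1+\frac{1-o(1)}{K_{bb}\bar\rho_b}\right)\le C_{ab}^2 .$$

In each phase $(\sum_id_i\rho_i)^2\le\rho^TK\rho\le L^2$. The Cauchy–Schwarz inequality therefore gives $\sum_i1/(K_{ii}\bar\rho_i)\ge J/L$. It follows that $L\ge(1-o(1))J/(C_{ab}^2-1)$.

*Upper bound.* Fix $\delta>0$ and put $Y=(1+\delta)J/(C_{ab}^2-1)$. Take the parent with $d_Ax=Y/2$ and $d_i\rho_i=Yd_i^{-1/2}/(2\sqrt J)$. By Lemma 5 and $C_{ab}\to1$, each of its phases has $\sum_\alpha d_\alpha n_\alpha\sim L$. Hence $L\sim Y$, and one phase is $A$-rich.

If there were only one $A$-poor phase, it would have asymptotically the parent ratio $\rho_a/\rho_b$. Then $d_i\rho_i\sim Yd_i^{-1/2}/\sqrt J$, and

$$\prod_i\left(1+\frac1{K_{ii}\rho_i}\right)=1+(1+o(1))\frac JY<C_{ab}^2 .$$

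This phase would be unstable. So at least three phases coexist at $L\sim Y$. Letting $\delta\to0$ proves (13). ∎

For nearly equal diameters, (13) corresponds to a packing fraction $\eta_B=\sum_iK_{ii}\rho_i/8\approx1/[2(C_{ab}^2-1)]$ in the phase that splits. For the additive mixture with 4% polydispersity, this asymptotic estimate is about $10^2$. That explains why no third phase was seen at $\Delta=0$ in [3]. It also shows that, close to the threshold, the third phase is a property of the truncated model and lies far beyond physical packing fractions.

### B. Mixtures with strong non-additivity between $A$ and $B$

Theorem 1(b) needs some restriction on the width of the distribution. For strongly incompatible $A$ and $B$ we can find the exact restriction. Let

$$r=\frac{\max k_i}{\min k_i}=\left(\frac{\sigma_A+\sigma_{\max}}{\sigma_A+\sigma_{\min}}\right)^3 .$$

**Theorem 3.** Fix any $m$, the diameters and the $\Delta_{ij}$, with $r\ne Z$. For all sufficiently large $\Delta_{AB}$, three or more phases can coexist if and only if $K$ has a negative eigenvalue or $r>Z=3+2\sqrt2$.

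*Proof.* Write $k=t\bar k$ with $t=(1+\Delta_{AB})^3$. Suppose first that $r<Z$ and $K$ is positive semidefinite. Then $R$, $\varepsilon$ and $\tau$ do not depend on $t$, and $\varepsilon\tau<1$. The left sides of (8) grow at most as $t$ and the right sides as $t^2$, so condition N holds for large $t$. By Theorem 1, it remains to find three phases when $r>Z$.

*The limiting model.* Up to linear terms,

$$t\,f(n/t)=f_\infty(n)+\frac{\kappa x^2+\rho^TK\rho}{2t},\qquad f_\infty=\sum_\alpha n_\alpha(\ln n_\alpha-1)+x\,\bar k\cdot\rho .$$

For $f_\infty$ we have $\rho_i=\zeta_ie^{-\bar k_ix}$ with $\zeta_i=e^{\mu_i}$, and

$$xg''=1-G(x),\qquad G=\sum_iG_i,\qquad G_i=\zeta_i\bar k_i^2\,xe^{-\bar k_ix}.$$

Let $a$ and $b$ have the smallest and largest $\bar k_i$. The product of $u=1-\bar k_ax$ and $v=\bar k_bx-1$ has maximum $(r-1)^2/(4r)$, which exceeds 1. Fix $x_0$ with $u,v>0$ and $uv>1$.

Suppose that only $a$ and $b$ are present and that $G'(x_0)=0$. Then $uG_a=vG_b$, and

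$$x_0^2G''(x_0)=uG_a(u+v)\left(1-\frac1{uv}\right)>0 .$$

So $x_0$ never maximizes $G$. As $(\zeta_a,\zeta_b)$ moves along the segment from $(1,0)$ to $(0,1)$, the maximizer changes from $1/\bar k_a>x_0$ to $1/\bar k_b<x_0$. By compactness, $x_0$ is still never a maximizer if the other $\zeta_i$ are given a small positive value, and the maximizers at the two ends stay on their respective sides of $x_0$.

The parts of the segment with a maximizer below $x_0$ and above $x_0$ are closed and nonempty, and they cover it. Hence they intersect. We obtain $\zeta>0$ for which $G$ has global maximizers $x_-<x_0<x_+$, and we scale $\zeta$ so that $\max G=1$.

Now multiply $\zeta$ by $s\ge1$. Call $x$ a contact point if it minimizes $g$ for some $\mu_A$. At $s=1$, $g$ is strictly convex and $g''(x_0)>0$. So $x_0$ remains a contact point for $s$ slightly above 1. For $s>1$ the points $x_\pm$ are unstable, and for large $s$ the whole interval $[x_-,x_+]$ is unstable.

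Let $s_*>1$ be the largest value for which this interval contains a contact point. For $s>s_*$, a common tangent of $g$ spans the interval. Letting $s\downarrow s_*$ gives a common tangent at $s_*$ that touches $g$ on both sides of the interval. The contact point inside the interval must lie on this tangent too. Thus three phases coexist.

*Finite $t$.* The phases just found are finite in number, because $g$ is analytic. No three are collinear, because $\rho_a$ is a strictly convex function of $x$. Choose a parent inside the triangle of three of them, and on no segment joining two phases.

Suppose that this rescaled parent had at most two phases along a sequence $t\to\infty$. The chemical potentials are bounded, since they are subgradients at an interior point of locally uniformly bounded convex envelopes. The phases are bounded as well, since $f_\infty$ grows faster than linearly and the correction is nonnegative. A limit would give an equilibrium decomposition for $f_\infty$ into at most two phases. This contradicts the choice of parent. ∎

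This second route needs no incompatibility within $B$, and it occurs at packing fractions of order $(1+\Delta_{AB})^{-3}$. It opens when $(\sigma_A+\sigma_{\max})/(\sigma_A+\sigma_{\min})$ exceeds $Z^{1/3}\approx1.80$. It also shows that the constant $Z$ in condition N cannot be increased.

### C. Fractionation

Theorems 1 and 2 show that the phase enriched in $B$ is the one that splits, at high pressure or near the threshold. The following result holds at every pressure, whether or not the sub-components are compatible.

**Theorem 4.** Let $\lambda_-$ be the smallest entry of $\Lambda$, and let $b$ be the difference between its largest and smallest entries. Suppose that $\omega_0>0$ satisfies

$$b\omega_0<1,\qquad (1-b\omega_0)^2\min_ik_i>\omega_0(1+\lambda_-\omega_0).$$

Then at most one of the coexisting phases has $k\cdot\rho\le\omega_0/\max_ik_i$.

*Proof.* In this convex region $\sum_i\omega_i\le\omega_0$. Write $\Lambda=\lambda_-\mathbf 1\mathbf 1^T+\Gamma$. The matrix $\Gamma\,\mathrm{diag}(\omega)$ is nonnegative, with row sums at most $b\omega_0<1$. Hence $H$ is positive definite, and $f_B$ is strictly convex in the region. Also, the entries of $\tilde\theta=[I+\Gamma\,\mathrm{diag}(\omega)]^{-1}\mathbf 1$ lie in $[1-b\omega_0,1]$.

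Put $T=\sum_i\omega_i\tilde\theta_i\le\omega_0$ and $\theta_0=1/(1+\lambda_-T)$. The equation $\theta=\mathbf 1-\Lambda\xi$ gives $\theta=\theta_0\tilde\theta$ and $\chi=\theta_0T$. Therefore

$$M\ge\chi\,\theta_0^2(1-b\omega_0)^2\min_ik_i>\chi\,\theta_0T=\chi^2 .$$

So $c'<0$ throughout the region, and $\psi'<0$ wherever $c>0$.

Take a phase in the region, at $x=x_1$. For $x>x_1$, any minimizing $\rho$ has no larger value of $k\cdot\rho$, as one sees by adding the two minimality inequalities. It thus stays in the region and is unique. Since $g''(x_1)\ge0$, the monotonicity of $c$ and $\psi$ gives $g''>0$ for all $x>x_1$. Hence no phase has $x>x_1$. Two phases in the region must therefore have the same $x$, and then they coincide by strict convexity. ∎

The main series of [3] has $\sigma_A=1$, $\sigma_a=9.6$, $\sigma_b=10.4$, $\Delta_{AB}=0$ and $|\Delta|\le0.1$. In units where $\gamma_a^2=1$, it has $5.94\le k_i\le7.40$, $\lambda_-\le0.83$ and $b\le0.39$. The hypothesis holds with $\omega_0=1$, because $5.94\times0.61^2>1.83$.

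Moreover $k\cdot\rho\le8\eta_B/5.94$, which is below $1/7.40$ when $\eta_B\le0.1$. So at any pressure, at most one phase has $\eta_B\le0.1$. The top phases tabulated in [3] have $\eta_B$ between $0.020$ and $0.074$. In this sense the top phase cannot split: any additional phase must have $\eta_B>0.1$.

## IV. Conclusion

For the narrow distributions specified above, the second virial model has a third phase if and only if the polydisperse component can demix on its own. The attraction induced by $A$ moves the three-phase region, but it cannot create one. For two sub-components this gives the exact threshold (12), and (13) gives the pressure at which the third phase first appears near that threshold. At high pressure, and at every pressure near the threshold, the phase enriched in $B$ is the one that splits.

Wide distributions can produce a third phase even from compatible sub-components. For strongly incompatible $A$ and $B$, the boundary of this behavior is a ratio $3+2\sqrt2$ between the cross virial coefficients. At finite $\Delta_{AB}$, conditions N and P are only sufficient, and the exact boundary in width remains open.
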